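\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Bulk death, edge plateaus, and exact frequency staircases in non-homogeneous oscillatory media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gradient of natural frequencies can break an oscillatory medium into frequency plateaus. The known phase diagram of the corresponding Ginzburg-Landau model has a single region of plateaus, which in long media ends at the value $\beta_c\simeq7.565$ of the squared dimensionless gradient $\beta$. We prove that the bulk has a threshold of its own, $0<\beta_b\le1$. For $\beta\ge1$, every solution dies away from the two ends, so that extensive parcellation is impossible in the whole band $1\le\beta<\beta_c$. The bifurcation at $\beta_c$ is a supercritical edge transition, and it produces two plateaus however long the medium is. Bulk oscillations instead require a finite amplitude. For small $\beta$, we construct exact solutions of the infinite medium whose mean frequency is a perfect staircase. Finally, we prove that the cube-root law for the number of plateaus holds as a lower bound for every state with an active bulk.
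\end{abstract}

\maketitle

Coupled oscillators with different natural frequencies can agree on a common rhythm, a phenomenon found throughout physics, chemistry and biology \cite{Kuramoto,Pikovsky}. In an extended medium the agreement may be only local. The small intestine is the classical example: the frequencies of isolated segments decrease steadily along the organ, whereas the intact tissue oscillates in a sequence of plateaus \cite{Diamant}. Related questions arise for the oscillations of cortical arterioles \cite{Broggini}.

The theory of this parcellation began with chains of phase oscillators \cite{EK}. Amplitudes were then included through the Ginzburg-Landau (GL) equation, for which locked states and the stability of the rest state were analyzed in Refs.~\cite{ET86,ET89}. Simulations found plateaus in continuous media \cite{Akopov}, and both plateaus and partly dead states in chains \cite{Osipov,Rubchinsky}. The same linear operator governs a superconducting wire in an electric field. There it is known that eigenmodes are attached to the boundaries \cite{Ivlev,Almog}, and the bifurcation from the normal state has been analyzed at fixed length, with coefficients evaluated numerically \cite{RSZ}.

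Our starting point is the recent work of Sellier-Prono, Cencini, Kleinfeld and Vergassola \cite{SCKV} on
\begin{equation}
\partial_tA=rA(1-|A|^2)+igxA+D\,\partial_x^2A\,,
\label{GL}
\end{equation}
with $r,g,D>0$ and no-flux conditions at $x=\pm L/2$. The relevant scales and parameters are
\begin{equation}
\ell_p=\Big(\frac Dg\Big)^{1/3},\quad \tau_p=\frac1{g\ell_p}\,,\quad \xi=\Big(\frac Dr\Big)^{1/2},\quad
\alpha=\frac{gL^3}{D}\,,\quad \beta=\frac{Dg^2}{r^3}\,.
\end{equation}
At large $\alpha$, their phase diagram has one region of plateaus. It extends from the locking curve $\beta\propto\alpha^{-4}$ up to the linear threshold $\beta_c=(2/|a_1'|)^3\simeq7.565$, where $a_1'$ is the first zero of ${\rm Ai}'$ \cite{Stoller}. Simulations and a dimensional argument gave the number of plateaus as $N_p\propto\alpha^{1/3}$. The authors also observed that this scaling degrades as $\beta$ grows at fixed $\alpha$. That leaves open whether it is recovered in a long enough medium.

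We show that it is not recovered, because the region of plateaus hides a second transition. Our four results, labelled (i)--(iv), are theorems about the full equation \eqref{GL}, with proofs completed in the End Matter. We take $\alpha\ge1$ and $|A(x,0)|\le2$. The latter is no restriction, since every bounded solution obeys it after a time $1/r$.

We start with the infinite line. The modulus of the linear propagator around $A=0$ is the heat kernel times $e^{rt-Dg^2t^3/12}$ \cite{Torrey}. The rest state of the bulk is therefore linearly stable for every $\beta$. Let $m=\limsup_{t\to\infty}\sup_x|A|$. Treating the cubic term as a source in Duhamel's formula gives $m\le m^3\int_0^\infty e^{s-\beta s^3/12}ds$, so that
\begin{equation}
m=0\qquad\text{or}\qquad m^2\ge\Big[\int_0^\infty e^{s-\beta s^3/12}\,ds\Big]^{-1}.
\label{gap}
\end{equation}
Bulk oscillations cannot grow continuously out of the rest state. We define $\beta_b$ as the supremum of the values of $\beta$ at which some bounded solution on the line has $m>0$. Linear theory does not tell whether $\beta_b$ is positive, or even finite.

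Our first result bounds it from above.

\emph{(i) There are absolute constants $C,\mu>0$ such that, for all $\beta\ge1$ and all $\alpha$ (including the infinite line), every solution satisfies}
\begin{equation}
|A(x,t)|\le C\left(e^{-\mu d(x)/\ell_p}+e^{-\mu t/\tau_p}\right),
\label{death}
\end{equation}
\emph{where $d(x)$ is the distance to the nearest end. In particular, $\beta_b\le1$.}

For $1\le\beta<\beta_c$ and large $\alpha$ the rest state is unstable, yet activity is confined to two layers whose width does not depend on $L$. The active fraction of the medium is $O(\alpha^{-1/3})$, whatever the initial condition.

The proof uses a multiplier, in the spirit of Popov's criterion in control theory \cite{IQC} and of hypocoercivity \cite{Villani}. In units of $\ell_p$ and $\tau_p$ we have $g=D=1$ and $r=\beta^{-1/3}\le1$. With $\mathcal D=\partial_t-ix$, Eq.~\eqref{GL} reads $(\mathcal D-\partial_x^2-r)A=-r|A|^2A$. We test it against
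\begin{equation}
\mathcal M=\tfrac15\mathcal D+\big(-i\partial_x-\tfrac65\big)^2 .
\end{equation}
The first term turns the cubic nonlinearity into a total time derivative, and the second gives it a dissipative sign. What remains is the linear form
\begin{equation}
Q[u]={\rm Re}\iint\overline{\mathcal Mu}\;(\mathcal D-\partial_x^2-r)u\;dx\,dt\,,
\end{equation}
which we show to be positive for $u$ of compact support.

After a Fourier transform in $x$, $\mathcal D$ becomes $\partial_t+\partial_k$. Hence ${\rm Re}\iint h\,\bar{\hat u}\,\mathcal D\hat u=-\frac12\iint h'|\hat u|^2$ for any real $h(k)$. Using $r\le1$, we find
\begin{align}
Q&\ge\tfrac15\|\mathcal D\hat u\|^2+\iint W|\hat u|^2,\label{Q1}\\
W&=(k^2-1)\big(k-\tfrac65\big)^2-\big(k-\tfrac65\big)-\tfrac k5=z^2-1.72\,z+0.2496\,,\nonumber
\end{align}
where $z=(k-\frac35)^2$ and the decimals are exact. The potential $W$ has two negative wells, but concentrating $\hat u$ in them costs too much in the first term. Indeed, $\|(\mathcal D+f)\hat u\|^2\ge0$ gives the uncertainty relation $\|\mathcal D\hat u\|^2\ge\iint(f'-f^2)|\hat u|^2$ for real $f(k)$. We choose
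\begin{equation}
f=\big(k-\tfrac35\big)\frac{5z-2}{z+2}\,,\qquad f'=\frac{5z^2+32z-4}{(z+2)^2}\,,
\end{equation}
and obtain the identity
\begin{equation}
5W+f'-f^2-\frac1{10}=\frac{5z^2(z-1.36)^2+2.5z^2-1.808z+0.592}{(z+2)^2}\,.
\end{equation}
The right-hand side is positive because $1.808^2<4\times2.5\times0.592$. Therefore
\begin{equation}
Q[u]\ge\tfrac1{50}\|u\|^2 .
\label{coercive}
\end{equation}
Applying this to $A$ times a slowly varying weight yields Eq.~\eqref{death} (see End Matter).

Our second result identifies what appears at $\beta_c$. Here a plateau is an interval that is eventually free of defects (zeros of $A$) and along which phase differences stay bounded in time.

\emph{(ii) On a half-line, the bifurcation at $\beta_c$ is supercritical. There is $\beta_1<\beta_c$ such that, for each $\beta\in(\beta_1,\beta_c)$ and all sufficiently large $\alpha$, an open set of initial conditions evolves into two distinct plateaus that cover the whole medium outside $|x|<\ell_p$.}

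Each plateau is a locked edge state together with its decaying tail. Lengthening the medium only lengthens the tails, so the law $N_p\propto\alpha^{1/3}$ fails for these states even if phases are measured at arbitrarily small amplitude.

We next show that the bulk does sustain itself at small $\beta$. Write $A=|A|e^{i\varphi}$. At a point $x$ that is eventually free of defects, the mean frequency is $\omega(x)=\lim_{t\to\infty}\varphi(x,t)/t$, when the limit exists.

\emph{(iii) There are $\beta_0,\delta_0>0$ such that, for $0<\beta<\beta_0$ and $|\kappa-1|<\delta_0$, Eq.~\eqref{GL} on the line has a bounded time-periodic solution with the following properties. Set $\ell=\pi\xi/\kappa$. Defects occur at each of the points $x=j\ell$, $j\in\mathbb Z$, and nowhere else, and}
\begin{equation}
\omega(x)=g\ell\,\big(j+\tfrac12\big)\qquad\text{for}\quad j\ell<x<(j+1)\ell\,.
\label{stair}
\end{equation}
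\emph{As $\beta\to0$ and $\kappa\to1$, the time average of $|A|^2$ tends at every point to $\frac23-b_*+\frac13b_*^3\simeq0.48$, where $b_*\simeq0.189$ solves $4b^3+3b^2-6b+1=0$. In particular, $\beta_b>0$.}

A length $L$ of this solution contains $(\kappa/\pi)\beta^{-1/6}\alpha^{1/3}+O(1)$ plateaus. The cube-root law is thus realized exactly, with a continuum of prefactors at the same parameters. The defects are arranged periodically in space-time, as in the picture of phase-slip centers reviewed in Ref.~\cite{Ivlev}.

The mechanism is a relay among Fourier modes. In units $r=D=1$, set $\varepsilon=\sqrt\beta$, $k=\varepsilon t$ and $A=e^{ikx}B$, with $B=\sum_nc_n(t)e^{in\kappa x}$ and real $c_n$. Then
\begin{equation}
\dot c_n=\big[1-(k+n\kappa)^2\big]c_n-\sum_{i+j-l=n}c_ic_jc_l\,.
\label{modes}
\end{equation}
The gradient carries each mode through the amplified band of wavenumbers $(-1,1)$, after which the mode dies. While it saturates, at some wavenumber $b$, it mixes with its dying predecessor and seeds its successor. The seed is exponentially small and takes over after a delay. Such delays were studied for the Eckhaus instability in Ref.~\cite{Asch}, under a hypothesis on the orbits connecting successive modes. We need no such hypothesis, because for $\kappa\simeq1$ the takeover occurs while both modes are small. We show in the End Matter that, up to $o(1)$, the successor saturates at the wavenumber $b'$ given by
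\begin{equation}
H(b')=\tfrac13-b+b^2+b^3\,,\qquad H(b)\equiv b-\tfrac13b^3 .
\label{map}
\end{equation}
For $b\in[0.1,0.3]$ the right-hand side lies in $[0.15,0.25]$, while $H(0.1)<0.1$ and $H(0.3)=0.291$. The interval is mapped strictly into itself, so the relay never stops. The fixed point is $b_*$.

Our last step returns to the finite medium and to arbitrary states. We measure activity by the geometric mean amplitude and its spatial average,
\begin{equation}
G(x)=\limsup_{T\to\infty}\exp\Big[\frac1T\int_{\tau_p}^T\ln|A(x,t)|\,dt\Big],\qquad \bar G=\frac1L\int G\,dx\,.
\end{equation}

\emph{(iv) There is an absolute constant $c>0$ such that, for $\beta\le8$, any solution whose mean frequency exists and takes $N_p$ values outside a null set of points obeys}
\begin{equation}
N_p\ge c\,\beta^{1/3}\,\bar G\,\alpha^{1/3}.
\label{count}
\end{equation}

At fixed $\beta$, a medium that stays active as it grows must therefore split into at least of order $\alpha^{1/3}$ plateaus. No periodicity or stability is assumed.

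The proof adapts the convexity argument of Jessen and Tornehave for mean motions \cite{Jessen}. The function $\psi(t)=A(x,t)e^{-igxt}$ extends analytically to a half-strip $|{\rm Im}\,t|<\sigma=c_0/r$, where $|\psi|\le M$. The constants $c_0$ and $M$ are absolute (see End Matter). Thus $U=\ln(M/|\psi|)$ is non-negative and superharmonic.

Take $t_0$ later than the last defect at $x$, and let $\nu=2\pi/T$. The weight $\chi=[1-\cos\nu(t-t_0)]/T$, supported on $[t_0,t_0+T]$, satisfies $\chi''\ge-\nu^2\chi$. It follows that $I(y)=\int\chi(t)U(t+iy)\,dt$ obeys $I''\le-\int\chi''U\,dt\le\nu^2I$ in the sense of distributions. Hence, for $|y|<\sigma$,
\begin{equation}
0\le I(y)\le I(0)\cosh\nu y+I'(0)\,\frac{\sinh\nu y}{\nu}\,,
\end{equation}
which gives $|I'(0)|\le\nu\coth(\nu\sigma)\,I(0)$.

By the Cauchy-Riemann equations, $I'(0)=-\int\chi'\arg\psi\,dt$, which tends to $\omega(x)-gx$ as $T\to\infty$. Since $\chi\le2/T$, we also have $\liminf I(0)\le2\ln(M/G)$. We conclude that
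\begin{equation}
G(x)\le M\,e^{-\sigma|\omega(x)-gx|/2}.
\end{equation}
An oscillator pulled away from its natural frequency pays exponentially in amplitude. Each value of $\omega$ then contributes at most $4M/(\sigma g)$ to $\int G\,dx$, and Eq.~\eqref{count} follows from $gL/r=(\alpha\beta)^{1/3}$.

In conclusion, long media with a frequency gradient have two distinct thresholds,
\begin{equation}
0<\beta_b\le1<\beta_c\simeq7.565\,.
\end{equation}
The edges start to oscillate continuously at $\beta_c$. The bulk can sustain oscillations only for $\beta\le\beta_b$, at finite amplitude and in coexistence with a linearly stable rest state.

Several questions remain open. We have not determined $\beta_b$, our $\beta_0$ is not explicit, and we have no general upper bound to match Eq.~\eqref{count}. The staircases are robust to perturbations that share their period and symmetry, but we do not claim stability beyond that class. With no-flux ends, we prove that they persist in the interior for a time proportional to $L$, and not forever. Result (i) also suggests an experimental test: as the growth rate $r$ of a long preparation is lowered, its middle should fall silent at a value of $r$ at least $\beta_c^{1/3}\simeq1.96$ times the one that stabilizes its ends.

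\section{End Matter}

Unless stated otherwise, we use units $g=D=1$, so that $r=\beta^{-1/3}$ and $L=\alpha^{1/3}$.

\paragraph{A priori bounds.}
Kato's inequality gives $\partial_t|A|\le\partial_x^2|A|+r|A|(1-|A|^2)$. The bound $|A|\le2$ is therefore preserved, and in general $|A|^2\le(1-e^{-2rt})^{-1}$. Since $A\mapsto|A|^2A$ is monotone, the difference $e$ of two solutions obeys
\begin{equation}
\partial_t|e|\le\partial_x^2|e|+r|e|\,.
\label{diff}
\end{equation}

To prove analyticity in time, reflect $A$ evenly across the ends. This replaces the frequency $x$ by a triangular wave $V$ with $|V'|=1$. Let $\tilde V$ be $V$ smoothed on the unit scale, so that $V-\tilde V$, $\tilde V'$ and $\tilde V''$ are bounded by absolute constants. For any $t_1\ge0$, the field $P=e^{-i\tilde Vz}A(x,t_1+z)$ satisfies
\begin{equation}
P_z=P_{xx}+2iz(\tilde V'P)_x+\big[r+i(V-\tilde V)-iz\tilde V''-z^2\tilde V'^2\big]P-rP^2\bar P\,.
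\end{equation}
Treat $\bar P$ as a second unknown obeying the equation with conjugate coefficients. For $|\arg z|\le\pi/4$, the operators $e^{z\partial_x^2}$ and $\partial_xe^{z\partial_x^2}$ have norms at most $C$ and $C|z|^{-1/2}$ on bounded functions. Duhamel's formula along rays is then a contraction on a fixed ball of bounded analytic functions in the sector $|\arg z|<\pi/4$, $|z|<c/\max(r,1)$.

Varying $t_1$ gives $|\psi|\le M$ for ${\rm Re}\,t>1/2$ and $|{\rm Im}\,t|<c'/\max(r,1)$. For $\beta\le8$ we have $\max(r,1)\le2r$, which gives the strip used in (iv). Cauchy's estimate then bounds $\mathcal DA$ for $t\ge1$, the equation bounds $A_{xx}$, and interpolation bounds $A_x$. These bounds depend only on $\max(r,1)$.

\paragraph{Decay in the bulk.}
Let $r\le1$ and $\|u\|_*^2=\|\mathcal Du\|^2+\|u_{xx}\|^2+\|u\|^2$. Since $W\ge k^4/2-C$, Eqs.~\eqref{Q1} and \eqref{coercive} imply $Q\ge c\|u\|_*^2$. Take a smooth weight $\chi(x,t)\ge0$ with compact support inside the medium and in $t>1$. Then $u=\chi A$ solves
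\begin{equation}
(\mathcal D-\partial_x^2-r)u+r|A|^2u=(\chi_t-\chi_{xx})A-2\chi_xA_x\,.
\label{loc}
\end{equation}
Writing $n=|A|^2\le4$ and integrating by parts, we have
\begin{align}
{\rm Re}\iint\overline{\mathcal Du}\;nu&=\tfrac12\iint n\,(\chi^2n)_t=\tfrac12\iint\chi\chi_t\,n^2,\nonumber\\
{\rm Re}\iint\overline{(-i\partial_x-\tfrac65)^2u}\;nu&\ge\tfrac12\iint n_x(\chi^2n)_x\ge-\tfrac12\iint\chi_x^2\,n^2.\nonumber
\end{align}
Test Eq.~\eqref{loc} against $\mathcal Mu$, and use $\|\mathcal Mu\|\le C\|u\|_*$ and Young's inequality. With $N=|A|^2+|A_x|^2$, this gives
\begin{equation}
\iint\chi^2N\le C\iint\big(\chi|\chi_t|+\chi_t^2+\chi_x^2+\chi_{xx}^2\big)N\,.
\end{equation}

Fix $(x_0,t_0)$ and let $\varrho=\min(d(x_0),t_0)-2$. We may assume $\varrho\ge2$, since Eq.~\eqref{death} is otherwise trivial. Choose $\chi=\zeta\exp[-\mu\sqrt{1+(x-x_0)^2+(t-t_0)^2}]$, where the cutoff $\zeta$ equals $1$ within distance $\varrho-1$ of $(x_0,t_0)$ and vanishes beyond $\varrho$.

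Where $\zeta=1$, the bracket is at most $C\mu\chi^2$, and it is absorbed on the left for a small absolute $\mu$. Since $N$ is bounded, the remaining annulus contributes at most $C\varrho e^{-2\mu\varrho}$. This bounds the integral of $|A|^2$ over the unit disc around $(x_0,t_0)$. The modulus $|A|$ is uniformly Lipschitz in $x$ and $t$, so Eq.~\eqref{death} follows with a smaller $\mu$. This proves (i).

\paragraph{The edge bifurcation.}
On $L^2(0,\infty)$ with no flux at $0$, the operator $\partial_x^2+ix$ has compact resolvent and simple eigenvalues $a_n'e^{-i\pi/3}$, where the $a_n'<0$ are the zeros of ${\rm Ai}'$ \cite{Stoller,GHH}. The threshold is $r_c=|a_1'|/2$, and the critical mode is $\rho(x)={\rm Ai}(a_1'+xe^{-i\pi/6})/{\rm Ai}(a_1')$. The adjoint mode is $\bar\rho$. Lyapunov-Schmidt reduction gives a branch of locked states $e^{i\Omega t}E(x)$, parametrized by a small amplitude $q$, with
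\begin{equation}
E=q\rho+O(q^3),\qquad r-r_c=r_c\,q^2\,{\rm Re}\,\Lambda+O(q^4),\qquad\Lambda=\frac{\int|\rho|^2\rho^2dx}{\int\rho^2dx}\,.
\end{equation}

We claim that ${\rm Re}\,\Lambda>0$. Rotating the contour gives $\int\rho^2dx=|a_1'|e^{i\pi/6}$. Writing $\rho=e^{-s+i\theta}$, we thus need the sign of $J=\int e^{-4s}\cos(2\theta-\pi/6)\,dx$. The Hadamard product of ${\rm Ai}$, whose zeros $a_n$ all lie below $a_1'$, gives
\begin{equation}
s''-i\theta''=\sum_n\big[x+(a_1'-a_n)e^{i\pi/6}\big]^{-2}.
\end{equation}
Every term has its argument in $[-\pi/3,0)$. Since $s$, $\theta$ and their first derivatives vanish at $0$, the function $s$ is convex and increasing, and $0\le\theta\le\sqrt3\,s$.

Let $s_1=\pi/(6\sqrt3)$. The cosine in $J$ is at least $\sqrt3/2$ for $s\le s_1$, and non-negative for $s\le2s_1$. Because $dx/ds$ decreases and $e^{-4s_1}<1/2$,
\begin{equation}
J\ge\frac14\frac{dx}{ds}\Big|_{s_1}\Big[\frac{\sqrt3}2\big(1-e^{-4s_1}\big)-e^{-8s_1}\Big]>0\,.
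\end{equation}
The bifurcation is supercritical.

The branch is also stable near onset. By the Feynman-Kac formula, the half-line propagator of $\partial_x^2+ix$ differs from the restricted whole-line one only through paths that touch $0$. The difference has a kernel bounded by $Ct^{-1/2}e^{-(x+x')^2/4t}$ and is compact. The whole-line propagator has norm at most $e^{-t^3/12}$, so the essential spectral radius is zero.

At $r_c$, in the rotating frame, the time-one map therefore has the eigenvalue $1$ with real multiplicity two, and the rest of its spectrum lies strictly inside the unit circle. Linearizing about $E$ adds a bounded $O(q^2)$ perturbation. One exponent stays at zero by gauge invariance, and first-order perturbation theory gives $-2(r-r_c)[1+o(1)]$ for the other. Fix $r$ slightly above $r_c$. There is then a time $T$ such that any bounded solution at a small $L^2$ distance $\delta$ from the circle $\{e^{i\phi}E\}$ is within $\delta/8$ of it after the time $T$. The nonlinear remainder does not affect this, being $O(\delta^2)$ in $L^1\subset(H^1)^*$.

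Finally, $E$ has no zeros. The current ${\rm Im}(\bar EE')$ vanishes at $0$ and $\infty$ and has derivative $(\Omega-x)|E|^2$, so it is positive for $x>0$. Also $E(0)\ne0$, because $E'(0)=0$. The Liouville-Green asymptotics of the decaying solution \cite{Olver} give
\begin{equation}
E'/E\sim-e^{-i\pi/4}\sqrt x\,,\qquad\ln|E|\sim-\tfrac{\sqrt2}{3}x^{3/2}\qquad(x\to\infty).
\label{tail}
\end{equation}

\paragraph{Two plateaus.}
Shift the medium to $[0,L]$, which amounts to a rotating frame. Here $o(1)$ refers to $L\to\infty$, and constants do not depend on $L$. The two edge states are $E_-=e^{i\phi_-}E(x)$ and $E_+=e^{i\phi_+}\bar E(L-x)$. Let $\delta(t)$ be the $L^2$ distance from $A$ to the torus $\{E_-+E_+\}$, and let $\eta=|E(L/2)|$. By Eq.~\eqref{tail} and the convexity of $x^{3/2}$, both $\int|E_-E_+|\,dx$ and the norm of $E$ on $x>L-2$ are at most $\eta^{2-o(1)}$.

Write $A(t)=E_-+E_++e_-+e_+$, where $e_\mp$ are the parts of the error in the left and right halves. Let $A_\mp$ solve the two half-line problems with data $E_\mp+e_\mp$. By Eq.~\eqref{diff}, during the time $T$ the deviation of $A_\mp$ from its rotating edge state has norm $O(\delta)$. The part of that deviation farther than $3L/4$ from its own end has norm $o(1)\delta$.

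Cut off each $A_\mp$ smoothly between distances $L-2$ and $L-1$ from its own end, and call the sum $\tilde A$. This function satisfies the boundary conditions. Its residual in Eq.~\eqref{GL} consists of cutoff terms and of cross terms bounded by $C|A_-A_+|$. In $(H^1)^*$ the residual is therefore at most $\eta^{2-o(1)}+o(1)\delta+C\delta^2$. The energy estimate, in which the cubic term has a favorable sign, bounds $\|A-\tilde A\|$ by a constant times the same quantity. For small $\delta$ and large $L$ we obtain
\begin{equation}
\delta(t+T)\le\tfrac12\delta(t)+\eta^{2-o(1)},
\end{equation}
and the same bound with a constant in place of $\frac12$ at intermediate times.

Every solution starting near the torus thus ends within $\eta^{2-o(1)}$ of it. Since gradients are bounded, interpolation gives a uniform error of at most $\eta^{4/3-o(1)}=o(\eta)$. For $x\le L/2-1$, Eq.~\eqref{tail} gives $|E(x)|\ge\eta$ and $|E(L-x)|=o(\eta)$. At late times, then,
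\begin{equation}
\frac{A(x,t)}{A(0,t)}=\frac{E(x)}{E(0)}\,[1+o(1)]
\end{equation}
uniformly on that interval, which is therefore a plateau. The same holds for $x\ge L/2+1$. Since $\mathcal DA$ is bounded, the phase velocities at the two ends are $O(1)$ and $L+O(1)$, so the plateaus are distinct. This proves (ii).

\paragraph{The return map.}
We now use units $r=D=1$ and study Eq.~\eqref{modes} in the Banach algebra of real sequences with norm $\sum(1+|n|)|c_n|$. Here $o(1)$ refers to $(\varepsilon,\kappa)\to(0,1)$, uniformly in the initial data below. A transient is a time interval over which $k$ changes by $o(1)$. Define
\begin{equation}
a=c_0,\qquad p=c_{-1}-c_1,\qquad w=\frac{c_{-1}+c_1}{p}\,,\qquad y=\frac1p\sum_{|n|\ge2}(1+|n|)|c_n|\,.
\end{equation}
We work under the conditions
\begin{equation}
0<p\le2a\le4,\qquad|w|\le2,\qquad y\le1,\qquad p\le e^{-1/(200\varepsilon)}.
\label{boot}
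\end{equation}
The estimates below keep these inequalities strict, so they hold throughout by continuity.

For $n\ne0$, the cubic sum in Eq.~\eqref{modes} equals $2a^2c_n+a^2c_{-n}$ up to a remainder of norm $O(ap^2)$. For $0\le k\le2\kappa$ we obtain
\begin{align}
\dot a/a&=1-k^2-a^2+O(p^2),\label{ea}\\
\dot w&=2\kappa k(1-w^2)-2a^2w+O(ap),\label{ew}\\
\dot p/p&=1-\kappa^2-k^2-a^2+2\kappa kw+O(ap),\label{ep}\\
\dot y&\le-\Gamma y+Cap\,,\qquad\Gamma=3\kappa^2-4\kappa k+2\kappa kw\,.\label{ey}
\end{align}
We start at $k=1/2$ in the set $K$ defined by
\begin{equation}
\tfrac12\le a\le1,\quad0\le w\le1,\quad y\le\tfrac12,\quad S\equiv-\varepsilon\ln p=\tfrac1{12}+H(b),\quad b\in[0.1,0.3].
\end{equation}
In terms of the $c_n$, this set is closed, bounded and convex, with non-empty interior. We follow one cycle in three stages, writing $F(k)=k^2+k^3/3$.

\emph{Stage 1, until $p=a$.} The drifts in Eqs.~\eqref{ea} and \eqref{ew} point toward $a^2=\max(1-k^2,0)$ and $w=\min(k,1)$, respectively. Any fixed neighborhood of these slowly moving values is entered in a bounded time and is never left, first for $a$ and then for $w$. Both values therefore hold up to $o(1)$ after a transient.

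For $k\le1$ this gives $\dot p/p=2k^2-1+o(1)$, and $\int_{1/2}^1(2k^2-1)\,dk=\frac1{12}$. For $k=1+j\ge1$, integration gives
\begin{equation}
\varepsilon\ln a=-F(j)+o(1),\qquad\varepsilon\ln p=H(j)-H(b)+o(1).
\end{equation}
The stage ends at $j=h+o(1)$, where $h+h^2=H(b)$. Note that $0.09<h<b$ and $F(h)>1/200$.

We also need a sharp bound on the other modes. The ratio $Y=y/(ap)$ obeys $\dot Y\le-(\Gamma+\dot a/a+\dot p/p)Y+C$. After the transient and up to $o(1)$, the damping rate is $1+(2k-1)^2\ge1$ for $k\le1$, and $2-4j-2j^2>\frac12$ for $0\le j\le0.31$. Initially $Y\le e^{S/\varepsilon}$ with $S<0.38$, and this is damped by a factor at most $e^{-[1/2-o(1)]/\varepsilon}$ before $k=1$. Hence $y=O(ap)$ for $k\ge1$, and $y=O(a^2)$ at the end of the stage.

\emph{Stage 2, growth of the successor.} Equation~\eqref{modes} is invariant under the relabelling
\begin{equation}
c_n\mapsto(-1)^nc_{n-1}\,,\qquad k\mapsto k-\kappa\,.
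\label{relabel}
\end{equation}
We apply it at the end of Stage 1. The new $c_0$, $c_1$ and $c_{-1}$ are the old $c_{-1}$, $-c_0$ and $-c_{-2}$. In the new variables, $k=h+o(1)$, $p/a=1+o(1)$, $y=o(1)$ and $v\equiv1+w=O(a^2)$. We continue until $a$ reaches a small fixed value $\delta$.

By Eqs.~\eqref{ea} and \eqref{ew}, the ratio $Z=v/a^2$ obeys
\begin{equation}
\dot Z=2(1-v)+O(p/a)-\big[2(1-k^2-a^2)-2\kappa k(2-v)+o(1)\big]Z\,.
\end{equation}
For $0.08\le k\le0.31$ and small $a$ and $v$, the square bracket lies in $[\frac12,2]$. Thus $|Z|$ stays below a constant independent of $\delta$, which keeps $v=O(\delta^2)$ small. The amplitude $a$ grows at a rate above $\frac12$, so $\int(a^2+|v|)\,dt=O(1)$. Integrating Eqs.~\eqref{ea} and \eqref{ep} gives
\begin{equation}
\varepsilon\ln a=H(k)-H(b)+o(1),\qquad\varepsilon\ln p=-F(k)+o(1).
\end{equation}
The stage ends at $k=b+o(1)$, after a time of order $1/\varepsilon$. Since $p/a$ decays exponentially, the source in the equation for $Z$ is close to $2$ after a transient, and $Z\ge\frac12$ at the end. Therefore $w\ge-1+\delta^2/2$. This fixes the sign of the next seed and excludes its cancellation.

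\emph{Stage 3, until $k=1/2$.} The amplitude stays above $\delta$ and reaches $a^2=1-k^2+o(1)$ in a transient. On $[-1+\delta^2/2,0]$, the drift in Eq.~\eqref{ew} exceeds a positive constant. So $w$ becomes positive in a bounded time, and then follows $w=k+o(1)$. Throughout Stages 2 and 3 we have $\Gamma\ge1$, so $y$ remains $o(1)$. At $k=1/2$ we find $a^2=\frac34+o(1)$, $w=\frac12+o(1)$, and
\begin{equation}
S'=F(b)-\int_b^{1/2}(2k^2-1)\,dk+o(1)=\tfrac5{12}-b+b^2+b^3+o(1),
\end{equation}
which is Eq.~\eqref{map}.

Evolution over the time $T=\kappa/\varepsilon$, followed by the relabelling \eqref{relabel}, therefore maps $K$ into itself when $\varepsilon$ and $|\kappa-1|$ are small. The map is continuous, and it is compact by parabolic smoothing. Schauder's theorem provides a fixed point.

\paragraph{Geometry of the staircase.}
With $\ell=\pi/\kappa$, the fixed point satisfies
\begin{equation}
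B(x,t)=-e^{i\kappa x}B(x+\ell,t+T).
\label{sym}
\end{equation}
This extends the solution to all times. Applied twice, it gives $A(x,t+2T)=-A(x,t)$.

Consider one cycle in the original labels. Throughout it, $c_0+c_{-1}>0$ and
\begin{equation}
\sum_{n\ne0,-1}|2n+1||c_n|=o(c_0+c_{-1}).
\end{equation}
For $k\le1$ in Stage 1, and in Stage 3, this follows from $p=o(a)$. In the rest of Stage 1 it follows from $w=1+o(1)$ and $y=o(1)$. In Stage 2 it follows from $pv=O(a^2p)$ and $y=o(1)$.

Set $\vartheta=\kappa x/2$. Since $|\cos(2n+1)\vartheta|\le|2n+1||\cos\vartheta|$,
\begin{equation}
{\rm Re}\big(e^{i\vartheta}B\big)=\sum_nc_n\cos(2n+1)\vartheta=(c_0+c_{-1})\,[1+o(1)]\cos\vartheta\,.
\end{equation}
This is positive for $|x|<\ell$, so that interval has no defects during the cycle. At $x=\pm\ell$, the field $B$ is real and changes sign, so a defect does occur. By Eq.~\eqref{sym}, the next cycle repeats the pattern shifted by $\ell$.

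For $|x|<\ell$, the argument of $e^{i\vartheta}B$ stays in $(-\pi/2,\pi/2)$ and goes from $\vartheta+o(1)$ to $-\vartheta+o(1)$. The phase of $B$ thus changes by $-\kappa x+o(1)$, while the factor $e^{ikx}$ adds $\kappa x$. In cycle number $m$, the phase of $A$ consequently advances by $\kappa x_m+o(1)$, where $x_m$ is the point of $m\ell+2\ell\mathbb Z$ nearest to $x$.

For $j\ell<x<(j+1)\ell$, two successive cycles give $(2j+1)\pi+o(1)$. The error vanishes exactly, because $A$ changes sign over $2T$. Dividing by $2T$ gives Eq.~\eqref{stair}. Every other orbit starting in $K$ has the same staircase, since the $o(1)$ terms are values at the ends of the cycles and do not accumulate.

At the fixed point, Eq.~\eqref{map} forces $b=b_*+o(1)$. Outside transients, $|A|^2=1-k^2+o(1)$ while the dominant wavenumber $k$ lies in $(b_*,1)$, and $|A|^2=o(1)$ otherwise. The mean intensity therefore tends to $\int_{b_*}^1(1-k^2)\,dk$. This proves (iii).

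Finally, take a staircase as the initial condition in a no-flux interval. Both solutions have modulus at most $1$. Comparison in Eq.~\eqref{diff} bounds their difference, in the original units, by $4e^{2rt-d(x)/\xi}$. In the interior, the staircase thus persists for a time proportional to $L$.

\end{document}
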